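# Short proofs of coexistence and fixation for the death-birth updating process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evilsizor and Lanchier proved that two sufficiently altruistic strategies coexist in the long-range death-birth updating process on $\mathbb Z^d$. We derive their theorem from one inequality between generators, with no large deviation estimates, block construction or percolation comparison. The proof covers the whole coexistence region of the replicator equation. We also derive the other three theorems of their paper from one short submartingale lemma. For nearest-neighbour interactions on $\mathbb Z$, this identifies the winner everywhere off the critical curve.

## 1. Introduction

### The model

A configuration $\xi:\mathbb Z^d\to\{1,2\}$ gives each site a strategy, or type. Put $\eta(x)=1_{\{\xi(x)=1\}}$. Write $x\sim y$ if $0<|x-y|_\infty\le M$, so that each site has $N=(2M+1)^d-1$ neighbours. Given payoffs $a_{ij}>0$, set
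$$
\phi(y)=\frac1N\sum_{v\sim y}a_{\xi(y)\xi(v)},\qquad
r(x,y)=\frac{\phi(y)}{\sum_{v\sim x}\phi(v)},\qquad
p(x)=\sum_{y\sim x}r(x,y)\eta(y).
$$
In the *death-birth updating process* $\xi_t$, site $x$ copies its neighbour $y$ at rate $r(x,y)$. Thus $x$ flips $2\to1$ at rate $p(x)$ and $1\to2$ at rate $1-p(x)$. Let $L$ be the generator. Multiplying all payoffs by a constant does not change the process.

Start from a translation invariant product measure with a positive density of each type. Strategy $j$ *survives* if $\liminf_t P(\xi_t(0)=j)>0$, and *wins* if $P(\xi_t(0)=j)\to1$. *Coexistence* means that both strategies survive.

### Previous results

Let
$$
D_3=\frac{a_{11}+a_{12}}{a_{11}+a_{12}+a_{21}+a_{22}}-q_-,\qquad D_4=q_+-q_-,
$$
where
$$
q_+=\frac{a_{11}+a_{12}}{a_{11}+a_{12}+2a_{22}},\qquad q_-=\frac{a_{21}+a_{22}}{2a_{11}+a_{21}+a_{22}}.
$$
The best results I know for this process are Theorems 1–4 of Evilsizor and Lanchier [3].

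- **EL1 (coexistence).** Given $a_{12},a_{21}$, there is $a>0$ such that coexistence occurs when $\max(a_{11},a_{22})\le a$ and $M$ is large.
- **EL2.** Strategy 1 wins under condition (a) of Theorem 2 below, and strategy 2 wins under condition (b).
- **EL3.** For every $a>0$ there is $a^*<\infty$ such that strategy 1 wins when $\max(a_{21},a_{22})\le a$ and $a_{11}>a^*$.
- **EL4.** For $M=d=1$, strategy 1 wins if $a_{22}<a_{21}$ and $D_3+D_4>0$, or if $a_{22}>a_{21}$ and $D_4>0$.

The proof of EL1 uses three large deviation lemmas, to keep, move and create groups of players. It then couples the process with dependent oriented percolation. It is written for $d=2$ and gives $a=5^{-2}2^{-106}(a_{12}/a_{21})^5a_{12}$ when $a_{12}<a_{21}$.

EL2 is proved by coupling with modified voter models that were analysed elsewhere by duality. EL3 uses Richardson's shape theorem, a block construction and the non-percolation of dry sites. EL4 uses optional stopping and an analysis of space-time clusters. I know of no simpler proofs of these results. Block constructions are also used in recent work on related games [7].

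### Results

**Theorem 1.** *For every $d\ge1$ and $g\in(0,1)$ there is $M_0=M_0(d,g)$ with the following property. If*
$$a_{12}-a_{22}\ge g\max_{i,j}a_{ij}\qquad\text{and}\qquad M\ge M_0,$$
*then $\inf_{t\ge0}P(\xi_t(0)=1)>0$ for every translation invariant initial law with $P(\xi_0(0)=1)>0$.*

Applying this to both types gives coexistence for large $M$ whenever
$$a_{22}<a_{12}\qquad\text{and}\qquad a_{11}<a_{21}.$$
This is the whole coexistence region of the replicator equation. In particular, EL1 holds in every dimension with *any* $a<\min(a_{12},a_{21})$. A single $M_0$ serves for all $a_{11},a_{22}\le a$: take $g=(\min(a_{12},a_{21})-a)/\max(a_{12},a_{21})$.

Say that strategy $j$ *takes over* if, from every initial configuration containing arbitrarily large cubes of $j$'s, almost surely each site is eventually of type $j$ forever. Our product measures contain such cubes almost surely, so a strategy that takes over also wins.

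**Theorem 2.**

**(a)** *Strategy 1 takes over if $a_{21}>a_{12}$ and*
$$\min(a_{12}-a_{22},\,a_{11}-a_{21})>(N-1)(a_{21}-a_{12}).$$

**(b)** *Strategy 2 takes over if $a_{21}>a_{12}$, $(M,d)\ne(1,1)$ and*
$$(N^2-N-1)\max(a_{11}-a_{21},\,a_{12}-a_{22},\,a_{11}-a_{22})<a_{21}-a_{12}.$$

**(c)** *Strategy 1 takes over if $a_{11}\ge8N^4\max(a_{21},a_{22})$.*

**(d)** *For $M=d=1$, strategy 1 takes over if $D_4>0$, and strategy 2 takes over if $D_4<0$.*

Parts (a)–(c) contain EL2 and EL3. Part (d) contains EL4, because $D_3<D_4$ when $a_{22}<a_{21}$. Note that
$$
D_4>0\iff a_{11}(a_{11}+a_{12})>a_{22}(a_{21}+a_{22}).\tag{1}
$$
Ohtsuki and Nowak [9] obtained this criterion for a single mutant on a long cycle.

### What is new, and what is used

The main contribution is the two short arguments below. To my knowledge, the larger coexistence region, the explicit constant in (c) and the full dichotomy in (d) are also new.

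Apart from the existence of the process and Dynkin's formula, we use one outside result, and only for Theorem 1. It is the classical survival of the contact process on $\mathbb Z$.

**Fact** (Harris [5], Holley–Liggett [6]; see [8, Section VI.1]). *Consider the Markov chain on finite subsets of $\mathbb Z$ in which each point dies at rate $1$ and adds each of its two nearest neighbours at rate $\lambda\ge2$. Started from $\{0\}$, it stays nonempty forever with probability at least $\frac12+\sqrt{\frac14-\frac1{2\lambda}}$.*

We take $\lambda=3$ and call the survival probability $\sigma$. Theorem 1 needs only $\sigma>0$.

Comparing two processes through a generator inequality is a known device, called subduality; see [1] and [2, Section 4.4]. Correcting a function by local patterns to obtain a submartingale is also known; see [10]. From [3] I take the idea of comparing with the voter model [4], the use of the connectedness of neighbourhoods, and the observation that adjacent 1's protect each other when $a_{11}$ is large. No result of [3] is used.

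## 2. Coexistence: proof of Theorem 1

Where the 1's are rare, a Gaussian-weighted count $S$ of them has positive drift. Where they are not rare, $e^{-S}$ is exponentially small in $N$. These two facts show that products of the functions $e^{-S}$ satisfy the contact process duality equation as an inequality.

Normalise so that $\max a_{ij}=1$. Then $\phi\le1$ and $a_{12}\ge a_{22}+g$. Put
$$b=6^{-d},\qquad\delta=gb/2,\qquad\varepsilon=\tfrac14\log(1+g/2),$$
and fix an integer $R\ge3$ so large that
$$b\,\delta\,e^{\varepsilon(R-3-d)/d}\ge e^{3\varepsilon}.\tag{2}$$
These constants depend only on $d$ and $g$. Define
$$
G(x)=\exp\Big(-\frac{\varepsilon|x|_2^2}{dM^2}\Big),\qquad
\Lambda=\{x:|x|_\infty\le RM\},\qquad
\Lambda^+=\{x:|x|_\infty\le(R+\tfrac12)M\}.
$$

### Step 1. Rare 1's increase

**Lemma 3.** *If $\Lambda$ contains at most $\delta N$ sites of type 1, then*
$$\sum_{x\in\Lambda}G(x)p(x)\ge e^{3\varepsilon}\sum_{y\in\Lambda^+}G(y)\eta(y).$$

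*Proof.* By the definition of $p$, it suffices to show that each $y\in\Lambda^+$ of type 1 satisfies
$$\sum_{x\in\Lambda,\ x\sim y}r(x,y)G(x)\ge e^{3\varepsilon}G(y).\tag{3}$$

*Suppose $|y|_\infty\le(R-3)M$.* Each site within two steps of $y$ has all its neighbours in $\Lambda$, so at most $\delta N$ of them are 1's. Hence $\phi(y)\ge a_{12}-\delta$, and each 2 within two steps of $y$ has payoff at most $a_{22}+\delta$. Since $a_{22}+2\delta\le1$, for $x\sim y$ we get
$$
r(x,y)\ge\frac{a_{12}-\delta}{N(a_{22}+2\delta)}\ge\frac{1+g-3\delta}{N}\ge\frac{e^{4\varepsilon}}N.
$$
For $|u|_\infty\le M$ we have
$$G(y+u)+G(y-u)\ge2\sqrt{G(y+u)G(y-u)}\ge2e^{-\varepsilon}G(y).$$
So $\sum_{x\sim y}G(x)\ge Ne^{-\varepsilon}G(y)$, and (3) follows.

*Suppose $|y|_\infty>(R-3)M$.* Consider the inward neighbours $x=y-u$, where $M/2\le|u_i|\le M$ and $u_iy_i\ge0$ for all $i$. They lie in $\Lambda$, and there are at least $(M/2)^d\ge bN$ of them. At most $\delta N\le bN/2$ of them are 1's. Hence $\phi(y)\ge a_{12}b/2\ge\delta$, and so $r(x,y)\ge\delta/N$. Each inward neighbour satisfies
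$$|x|_2^2\le|y|_2^2-M|y|_\infty+dM^2\le|y|_2^2-(R-3-d)M^2,$$
that is, $G(x)\ge e^{\varepsilon(R-3-d)/d}G(y)$. Now (2) gives (3). ∎

### Step 2. The generator inequality

Put
$$\theta=\frac{\varepsilon}{6R+1},\qquad\gamma=e^{-\varepsilon(R+1)^2},\qquad\beta=\frac{\varepsilon\gamma}6.$$
These also depend only on $d$ and $g$, and $\gamma\le G\le1$ on $\Lambda^+$. Choose $M_0\ge2$ so that, for $M\ge M_0$,
$$e^\varepsilon s\le\beta(e^s-7)\qquad\text{for all }s\ge\theta\gamma\delta N.\tag{4}$$

For $z\in\mathbb Z$, let $G_z$ be the function $\theta G1_\Lambda$ translated by $z\lfloor M/2\rfloor e_1$. For finite $A\subset\mathbb Z$, define the local functions
$$
S_z=\sum_xG_z(x)\eta(x),\qquad B_z=\sum_xG_z(x)p(x),\qquad F_A=\exp\Big(-\sum_{z\in A}S_z\Big).
$$

**Lemma 4.** *For $M\ge M_0$, in every configuration,*
$$
LF_A\le\beta\sum_{z\in A}\Big[F_{A\setminus\{z\}}-F_A+3\sum_{z'=z\pm1}\big(F_{A\cup\{z'\}}-F_A\big)\Big].\tag{5}
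$$

*Proof.* Let $h=\sum_{z\in A}G_z$. Since $\lfloor M/2\rfloor\ge M/3$, each site lies in the support of at most $6R+1$ of the $G_z$. So $0\le h\le\varepsilon$. Omitting the argument $x$, and using $e^h-1\ge1-e^{-h}$ in the second line,
$$
\begin{aligned}
\frac{LF_A}{F_A}&=\sum_x\big[\eta(1-p)(e^h-1)-(1-\eta)p(1-e^{-h})\big]\\
&\le\sum_x\big[\eta(e^h-1)-p(1-e^{-h})\big]\\
&\le\sum_xh\,(e^\varepsilon\eta-e^{-\varepsilon}p)=\sum_{z\in A}(e^\varepsilon S_z-e^{-\varepsilon}B_z).
\end{aligned}
$$
On the right of (5) we have $F_{A\setminus\{z\}}=e^{S_z}F_A$ and $F_{A\cup\{z'\}}\ge e^{-S_{z'}}F_A$. By translation invariance, it therefore suffices to prove
$$
e^\varepsilon S_0-e^{-\varepsilon}B_0\le\beta\big[e^{S_0}-1-3(1-e^{-S_{-1}})-3(1-e^{-S_1})\big].\tag{6}
$$

If $\Lambda$ contains more than $\delta N$ sites of type 1, then $S_0\ge\theta\gamma\delta N$, and (6) follows from (4).

Otherwise let $T=\theta\sum_{y\in\Lambda^+}G(y)\eta(y)$. Then $S_0\le T$, and $B_0\ge e^{3\varepsilon}T$ by Lemma 3. So the left side of (6) is at most $(e^\varepsilon-e^{2\varepsilon})T\le-\varepsilon T$. The functions $G_{\pm1}$ are at most $\theta$ and are supported in $\Lambda^+$, so $S_{\pm1}\le T/\gamma$. Hence the right side of (6) is at least $-6\beta T/\gamma=-\varepsilon T$. ∎

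### Step 3. Integration

The right side of (5) is the generator $\mathcal G$ of the contact process with $\lambda=3$, run at speed $\beta$, acting on the variable $A$. Let $A_s$ be that process, with $A_0=\{0\}$.

Put $U_t(A)=EF_A(\xi_t)\in[0,1]$. By (5), $\partial_tU_t\le\mathcal GU_t$. So $U_{t-s}(A_s)$, $0\le s\le t$, is a submartingale. (Apply Dynkin's formula until $A_s$ leaves $[-n,n]$, and let $n\to\infty$ by bounded convergence.)

For nonempty $A$, translation invariance gives $U_0(A)\le U_0(\{0\})$. Also $U_0(\{0\})<1$, because $P(\xi_0(0)=1)>0$. Therefore
$$
|\Lambda|\,P(\xi_t(0)=1)\ \ge\ ES_0(\xi_t)\ \ge\ 1-U_t(\{0\})\ \ge\ E\big[1-U_0(A_t)\big]\ \ge\ \sigma\big(1-U_0(\{0\})\big).
$$
The last quantity is positive and does not depend on $t$. This proves Theorem 1, and with it EL1. ∎

**Remark (the types coexist locally).** For a product initial law, independence of disjoint boxes gives $U_0(A)\le U_0(\{0\})^{|A|/(6R+1)}$. Moreover $|A_t|\to\infty$ on survival, since a set of bounded size dies in unit time with probability bounded below. Hence
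$$\limsup_tP(\Lambda\text{ contains no 1 at time }t)\le\limsup_tU_t(\{0\})\le1-\sigma<\tfrac14.$$
If the hypothesis of Theorem 1 holds for both types, then at all large times $\Lambda$ contains both types with probability at least $1/2$.

## 3. Taking over: proof of Theorem 2

This section is independent of Section 2. Put $c=\min a_{ij}/(N\max a_{ij})$, so that $r(x,y)\ge c$ for all $x\sim y$.

For a parameter $0<\alpha\le1/3$, give site $x$ the weight
$$w(x)=e^{-\alpha|x|_\infty/M}.$$
Weights of neighbours differ by a factor of at most $e^\alpha\le1+2\alpha$. Weights of sites within two steps differ by a factor of at most 2.

An *interface* is a pair $(x,y)$ of neighbours with $\xi(x)=1$ and $\xi(y)=2$. Its weight is $w(x)$. Let $I$ be the total weight of the interfaces, and let $V=\sum_xw(x)\eta(x)$.

A *weighted count* is a function $H(\xi)=\sum_xw(x)\psi(\xi(x+\cdot))$, where $\psi$ depends on finitely many sites. Both $I$ and $V$ are examples. The series for $H$ and $LH$ converge uniformly, so $H$ is bounded and continuous and Dynkin's formula applies to it. Write $\mathbf1$ and $\mathbf2$ for the constant configurations.

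**Lemma 5.** *Suppose a weighted count $H$ satisfies $H(\mathbf1)>H(\mathbf2)=0$ and $LH\ge\kappa I$ for some $\kappa>0$. Then strategy 1 takes over.*

*Proof.* From any initial configuration $\xi_0$,
$$
\kappa\,E\int_0^tI(\xi_s)\,ds\le EH(\xi_t)-H(\xi_0)\le2\sup|H|.\tag{7}
$$
So each site belongs to an interface for a finite expected total time. It can flip only during that time, and at rate at most 1, so it flips finitely often. Thus $\xi_t$ converges almost surely. The limit has no interface, so it is $\mathbf1$ or $\mathbf2$.

Let $\pi$ be the probability that the limit is $\mathbf1$. Letting $t\to\infty$ in (7) gives $H(\xi_0)\le\pi H(\mathbf1)$. Translating $\xi_0$ does not change $\pi$. If $\xi_0$ contains arbitrarily large cubes of 1's, then a sequence of its translates converges to $\mathbf1$. By continuity $H(\mathbf1)\le\pi H(\mathbf1)$, so $\pi=1$. ∎

It remains to choose $H$ in each case. All our choices have $H(\mathbf1)=\sum_xw(x)$ and $H(\mathbf2)=0$.

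### Proof of (d)

Exchanging the types changes the sign of $D_4$, so assume $D_4>0$. A *run* is a maximal interval of sites of one type. Let $J_k$ be the total weight of the sites lying in runs of length $k$. We claim that
$$
LV\ge(D_4-\alpha)I-8(J_1+J_2),\qquad LJ_1\ge cJ_2-3J_1,\qquad LI\le4\alpha I-J_1.\tag{8}
$$

*First inequality.* Consider an interface $(x,y)$ between two runs of length at least 3. Site $y$ flips at rate $q_+$ and site $x$ at rate $q_-$. Together they contribute $q_+w(y)-q_-w(x)\ge(D_4-\alpha)w(x)$ to $LV$. Every other interface contains a site of a run of length at most 2, so these interfaces have total weight $I'\le4(J_1+J_2)$. Their sites contribute at least $-I'$. Hence
$$LV\ge(D_4-\alpha)(I-I')-I'\ge(D_4-\alpha)I-2I'.$$

*Second inequality.* A site in a run of length 2 becomes a run of length 1 when its partner flips, which happens at rate at least $c$. A run of length 1 persists until its site or one of the two neighbours flips, which happens at rate at most 3.

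*Third inequality.* A site $v$ forming a run of length 1 flips at rate 1. This deletes two interfaces, each of weight at least $w(v)/2$. Any other flip moves one interface by one step, multiplying its weight by at most $1+2\alpha$. Each interface moves at rate at most 2.

Now put $K=8/c$, $K'=8+3K$ and $H=V+KJ_1-K'I$. The terms $J_1$ and $J_2$ in (8) cancel, leaving
$$LH\ge(D_4-\alpha-4K'\alpha)I.$$
For small $\alpha$, Lemma 5 applies. ∎

### Proof of (c)

Call a 1 *paired* if it has a neighbour of type 1. Take $\alpha=1/3$, and let $H$ be the total weight of the paired 1's. A paired 1 has payoff at least $a_{11}/N$. So every neighbour $v$ of a paired 1 satisfies
$$1-p(v)\le\frac{N\max(a_{21},a_{22})}{a_{11}/N}\le\frac1{8N^2}.\tag{9}$$

A flip $2\to1$ at $y$ creates a paired 1, and so increases $H$ by at least $w(y)$. The flip of an unpaired 1 does not change $H$.

A paired 1 at $x$ can flip only if it has a neighbour $y$ of type 2. Choose one and charge the loss to it. The flip removes at most $N$ paired sites, all within two steps of $y$, so the loss is at most $2Nw(y)$. Its rate is at most $1/(8N^2)$ by (9), since the partner of $x$ is also paired.

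Each $y$ is charged by at most $N$ sites, so its total charge is at most $w(y)/4$. A charged $y$ has $p(y)\ge1/2$, again by (9). Therefore
$$LH\ge\frac12\sum_{y:\,\xi(y)=2}p(y)w(y)\ge\frac c4I,$$
and Lemma 5 applies. ∎

### Proof of (a) and (b)

The hypothesis of (a) gives $a_{11}>a_{21}>a_{12}>a_{22}$. For $M=d=1$, part (a) therefore follows from (1) and (d).

Now assume $(M,d)\ne(1,1)$. Then the neighbours of any site form a connected set under $\sim$. Indeed, each neighbour of $0$ is joined within that set to some $\pm e_i$ by unit steps, and the sites $\pm e_i$ are connected to each other. In particular, any two adjacent sites have a common neighbour.

Call $x$ *mixed* if it has neighbours of both types. In that case let $\bar\phi_j(x)$ be the average payoff of its neighbours of type $j$.

**Claim.** *If $\bar\phi_1(x)>\bar\phi_2(x)$ whenever $x$ is mixed, then strategy 1 takes over. The same holds with the types exchanged.*

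To prove it, let $f(x)$ be the fraction of 1's among the neighbours of $x$. If $x$ is not mixed, then $p(x)=f(x)$. If $x$ is mixed, then $p(x)>f(x)$. There are finitely many local patterns, so in that case $p(x)-f(x)\ge c'$ for some constant $c'>0$.

Every interface $(x,y)$ lies in the neighbourhood of some site $v$. This $v$ is mixed, has $w(v)\ge w(x)/2$, and serves at most $N^2$ interfaces. Hence
$$
LV=\sum_vw(v)\big(p(v)-f(v)\big)+\frac1N\sum_{\text{interfaces }(x,y)}\big(w(y)-w(x)\big)\ge\Big(\frac{c'}{2N^2}-\alpha\Big)I.
$$
Lemma 5 with $H=V$ and small $\alpha$ proves the claim.

*Part (a).* Let $x$ be mixed. Every neighbour of $x$ has $x$ among its own neighbours. So the hypothesis gives
$$
\begin{aligned}
N\bar\phi_1(x)&\ge a_{11}+(N-1)a_{12}>Na_{21}\ge N\bar\phi_2(x)&&\text{if }\xi(x)=1,\\
N\bar\phi_2(x)&\le a_{22}+(N-1)a_{21}<Na_{12}\le N\bar\phi_1(x)&&\text{if }\xi(x)=2.
\end{aligned}
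$$
By the claim, strategy 1 takes over.

*Part (b).* Let $x$ be mixed and put $n=N(N-1)$. Then $\bar\phi_j(x)$ is the average of $a_{j\xi(v)}$ over the at most $n$ paths $x\sim y\sim v$ with $\xi(y)=j$. By connectedness, two adjacent neighbours of $x$ have different types. So $a_{12}$ occurs at least once in the average for $j=1$, and $a_{21}$ occurs at least once in the average for $j=2$. Hence
$$
n\bar\phi_1(x)\le a_{12}+(n-1)\max(a_{11},a_{12})<a_{21}+(n-1)\min(a_{21},a_{22})\le n\bar\phi_2(x).
$$
The strict inequality is the hypothesis of (b), together with $a_{12}<a_{21}$. By the claim, strategy 2 takes over. ∎
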